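\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor,enumerate}
\usepackage[centertableaux]{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\ovp}{\overline{\varpi}}
\newcommand{\cd}{\check{\delta}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SV}{SV}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
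\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title[K-crystals of arbitrary shape]{K-crystals for set-valued tableaux of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monical, Pechenik, and Scrimshaw put a $U_q(\fsl_n)$-crystal structure on semistandard set-valued tableaux and asked for additional operators whose Demazure subsets have Lascoux polynomials as characters. Such an extension of their crystal was known for rectangles. We show that, for every shape, the crystal extends to a weak K-crystal, with K-Demazure crystals for all $312$-avoiding permutations, including the longest one. We prove that a K-crystal in the original sense exists if and only if the shape is a rectangle up to columns of height $n$. Finally, we give a pipe dream formula for Demazure--Lascoux operators in terms of Demazure operators, and we use it to find a Lascoux polynomial that is not the character of any union of Demazure crystals.
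\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Schubert classes in the connective K-theory of a Grassmannian are represented by the symmetric Grothendieck polynomials $\G_\lambda$. These deform the Schur polynomials, and A.~Buch~\cite{Buch02} showed that $\G_\lambda$ enumerates the set $\SV^n(\lambda)$ of semistandard set-valued tableaux of shape $\lambda$ with entries at most $n$. The main theorem of C.~Monical, O.~Pechenik, and T.~Scrimshaw~\cite{MPS21} makes $\SV^n(\lambda)$ the crystal of a $U_q(\fsl_n)$-module, which explains C.~Lenart's expansion of $\G_\lambda$ into Schur polynomials~\cite{Lenart00}. This theorem has since been extended to skew shapes~\cite{MPPS20} and to flagged tableaux~\cite{Kundu24}.

An irreducible crystal is filtered by Demazure crystals, whose characters are key polynomials. The K-theoretic counterparts of key polynomials are the Lascoux polynomials $L_{w\lambda}$. The purpose of~\cite{MPS21} was to add operators to $\SV^n(\lambda)$ that connect its components and produce a filtration with characters $L_{w\lambda}$. The resulting structure is called a K-crystal, and its construction is~\cite[Open Prob.~7.1]{MPS21}. K-crystals were found there for rows and columns, and by O.~Pechenik and T.~Scrimshaw~\cite{PS22} for rectangles. For $\lambda = (2,1)$ and $n = 3$, they were ruled out under an additional hypothesis~\cite[Prop.~7.11]{MPS21}. Both papers therefore propose weak K-crystals, in which the operators may depend on a reduced word for the longest permutation $w_0$, or on its commutation class. To our knowledge, the only nonrectangular shape for which these have been exhibited is $(2,1)$, with $n = 3$.

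A different route was taken by T.~Yu~\cite{Yu23}, who obtained all Lascoux polynomials by replacing the crystal operators of~\cite{MPS21}. His construction has grown into the theory of square root crystals~\cite{MT23,MTY25,MS26}, but it gives up the property that the underlying crystal comes from a $U_q(\fsl_n)$-module. Our aim is to determine how much is possible while keeping that property.

Our first result (Theorem~\ref{thm:weak}) extends the crystal of~\cite{MPS21} to a weak K-crystal for \emph{every} $\lambda$ and $n$. One set of operators gives a K-Demazure crystal with character $L_{w\lambda}$ for each $312$-avoiding $w$, including $w_0$. Our second result (Theorem~\ref{thm:classification}) settles the original problem: $\SV^n(\lambda)$ has a K-crystal structure if and only if $\lambda$ becomes a rectangle when its columns of height $n$ are removed. No additional hypothesis on the operators is needed. So for all other shapes, one must give up some reduced words, as we do, or give up $U_q(\fsl_n)$-crystals, as Yu does.

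Our K-Demazure crystals are unions of ordinary Demazure crystals. One would like such subsets for all $w$, even if they have to be chosen separately for each $w$. Our third result (Theorem~\ref{thm:no_union}) shows that this is impossible: some Lascoux polynomial is not the character of a union of Demazure crystals. We derive this from a pipe dream formula (Theorem~\ref{thm:pipe}) that expresses every Demazure--Lascoux operator in terms of Demazure operators. We do not decide whether every commutation class supports a weak K-crystal once unions of Demazure crystals are no longer required; see Open Problem~\ref{prob:classes}.

Let us indicate what we take from earlier work. The operators of Section~\ref{sec:weak} are the ones defined for rectangles in~\cite{PS22}, and they are closely related to Yu's square root operators; what is new is their behavior for arbitrary shapes. The commutation class we use also has a special role in E.~Marberg and T.~Scrimshaw's square root of $B(\infty)$~\cite{MS26}. Section~\ref{sec:classification} develops the weight-counting idea of~\cite[Prop.~7.11]{MPS21}. Theorem~\ref{thm:pipe} is an operator analog of the co-pipe dream rules for passing between Grothendieck and Schubert polynomials~\cite{Lenart99,Weigandt25}, and its proof uses a generating function in the style of~\cite{FK94}. Unions of Demazure crystals, studied in~\cite{AG25}, correspond to P.~Polo's Schubert filtrations~\cite{Polo89}. R.~Hodges~\cite{Hodges26} recently showed that tensor products of Demazure modules need not have such filtrations, and Theorem~\ref{thm:no_union} is a failure of the same kind for a single Lascoux polynomial.

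The paper has four further sections. Section~\ref{sec:background} fixes notation and states the results that we use. Section~\ref{sec:weak} constructs the weak K-crystals. Section~\ref{sec:classification} classifies the shapes that have a K-crystal. Section~\ref{sec:pipe} proves the pipe dream formula and derives the obstruction from it.

\section{Background}
\label{sec:background}

Throughout, $\lambda = (\lambda_1, \dotsc, \lambda_n)$ is a partition, possibly with trailing zeros. Let $\epsilon_1, \dotsc, \epsilon_n$ be the standard basis of $\ZZ^n$, and let $\alpha_i = \epsilon_i - \epsilon_{i+1}$. The symmetric group $S_n$ acts by $w\epsilon_j = \epsilon_{w(j)}$. It has simple transpositions $s_i$, length function $\ell$, longest element $w_0$, and Bruhat order $\leq$.

\subsection{Crystals}

We follow the conventions of~\cite{BS17}, with weights in $\ZZ^n$. A \defn{$U_q(\fsl_n)$-crystal} is a direct sum of the crystals $B(\mu)$ of semistandard tableaux, so it is determined up to isomorphism by its character. Its restriction to two adjacent indices is a $U_q(\fsl_3)$-crystal. We write $e_i, f_i$ for the crystal operators, $\varphi_i(b)$ for the largest $k$ with $f_i^k b \neq 0$, and $u_\mu$ for the highest weight element of $B(\mu)$. For an operator $g$, let $g^{\max} b$ be the last nonzero term of $b, gb, g^2 b, \dotsc$. The signature rule gives
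\begin{equation}
\label{eq:rank_two}
e_2 f_1 f_2 u_\mu = 0 \qquad \text{and} \qquad e_1 f_2 f_1 u_\mu = 0.
\end{equation}

\subsection{Set-valued tableaux}

A \defn{semistandard set-valued tableau} has a nonempty set in each box, and every choice of one entry per box is semistandard. We use English notation. The weight $\wt(T)$ counts the occurrences of each entry. For $X \subseteq \SV^n(\lambda)$, put
\[
\ch X = \sum_{T \in X} \beta^{|\wt(T)| - |\lambda|} \xx^{\wt(T)}.
\]
We call $|\wt(T)| - |\lambda|$ the \defn{excess} of $T$. The tableau $u_\lambda$ has $\{r\}$ in each box of row $r$.

Fix $1 \leq i < n$. Give a column of $T$ the sign $+$ if it contains $i$ and no $i+1$, and the sign $-$ if it contains $i+1$ and no $i$. Repeatedly cancel a $-$ against a $+$ that follows it, with no uncanceled sign between them. If no $+$ survives, then $f_i T = 0$. Otherwise, let $\bbb$ be the box containing the $i$ of the rightmost surviving $+$, and let $\bbb^{\rightarrow}$ be its right neighbor. To form $f_i T$, add $i+1$ to $\bbb$, and delete $i$ from $\bbb^{\rightarrow}$ if it occurs there and from $\bbb$ if it does not. In the former case, $\bbb^{\rightarrow}$ also contains $i+1$~\cite[Lemma~3.2]{MPS21}. The operator $e_i$ is the partial inverse of $f_i$, and $e_i T = 0$ exactly when no $-$ survives.

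\begin{thm}[{\cite[Thm.~3.9]{MPS21}}]
\label{thm:MPS}
These operators make $\SV^n(\lambda)$ a $U_q(\fsl_n)$-crystal.
\end{thm}

\subsection{Key and Lascoux polynomials}

Put $y_j = 1 + \beta x_j$. The \defn{Demazure} and \defn{Demazure--Lascoux operators} are
\[
\pi_i f = \frac{x_i f - x_{i+1} s_i f}{x_i - x_{i+1}},
\qquad\qquad
\varpi_i f = \pi_i(y_{i+1} f).
\]
Each family is idempotent and satisfies the braid relations~\cite{Lascoux01}, so $\pi_w$ and $\varpi_w$ are defined by reduced words. The \defn{Demazure product} of an arbitrary word $(i_1, \dotsc, i_k)$ is the permutation $w$ with $\pi_{i_1} \cdots \pi_{i_k} = \pi_w$. The \defn{key} and \defn{Lascoux polynomials} are $\kappa_{w\lambda} = \pi_w \xx^\lambda$ and $L_{w\lambda} = \varpi_w \xx^\lambda$, and $\G_\lambda = L_{w_0\lambda}$.

The \defn{Demazure crystal} $B_w(\mu) \subseteq B(\mu)$ has character $\kappa_{w\mu}$~\cite{Kashiwara93}. By~\cite{LS90}, the crystal $B(\mu)$ is partitioned into pieces indexed by the rearrangements $a$ of $\mu$, and $B_w(\mu)$ is the union of the pieces with $a = v\mu$ for some $v \leq w$. The characters $\atom_a$ of the pieces are the \defn{Demazure atoms}; as $a$ ranges over $\ZZ_{\geq 0}^n$, they form a basis of the polynomial ring. A subset of a $U_q(\fsl_n)$-crystal is a \defn{union of Demazure crystals} if it meets each component in a possibly empty union of sets $B_w(\mu)$. For the character $f$ of such a subset, we therefore have
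\begin{equation}
\label{eq:monotone}
[\atom_{v\mu}] f \geq [\atom_{v'\mu}] f \qquad \text{whenever } v \leq v'.
\end{equation}

\subsection{K-crystals}

By \defn{K-crystal operators} we mean maps $e_i^K, f_i^K \colon \SV^n(\lambda) \to \SV^n(\lambda) \sqcup \{0\}$ such that $f_i^K T = T'$ if and only if $e_i^K T' = T$, in which case $\wt(T') = \wt(T) + \epsilon_{i+1}$. In~\cite{MPS21}, it is also asked that $T'$ arise by adding $i+1$ to a box of $T$. The operators we construct do this, and our nonexistence results do not assume it.

Put $E_i = (e_i^K)^{\max} e_i^{\max}$. The \defn{K-Demazure crystal} of a word $\ii = (i_1, \dotsc, i_k)$ is
\[
\SV^n_{\ii}(\lambda) = \{ T \in \SV^n(\lambda) \mid E_{i_k} \cdots E_{i_1} T = u_\lambda \}.
\]
Thus prepending $i$ to $\ii$ replaces this set by its preimage under $E_i$. Following~\cite[Def.~7.2]{MPS21}, the operators give a \defn{K-crystal} if the following hold.
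\begin{enumerate}[(K.1)]
\item The set $\SV^n(\lambda)$ is connected, and $u_\lambda$ is its only element killed by all $e_i$ and $e_i^K$.
\item All reduced words of a permutation $w$ have the same K-Demazure crystal.
\item The character of this K-Demazure crystal is $L_{w\lambda}$.
\end{enumerate}

Suppose that $e_i H = e_i^K H = 0$. Suppose also that $f_i^K H \neq 0$ exactly when $\varphi_i(H) > 0$, and that $e_i f_i^K H = 0$. The \defn{$i$-K-string} with \defn{head} $H$ is the union of the $i$-strings that start at $H$ and, if it is nonzero, at $f_i^K H$. Since $\pi_i \xx^{\nu + \epsilon_{i+1}} = 0$ when $\nu_i = \nu_{i+1}$, its character is $\varpi_i \ch\{H\}$. A subset has the \defn{string property} if, for all $i$, it meets each $i$-K-string in nothing, in its head alone, or in the whole string.

Weak K-crystals are described informally in~\cite[\S7.3]{MPS21} and~\cite[\S1]{PS22}. We adopt a strict reading, which includes both the string property proposed in the former and the invariance under commutations proposed in the latter.

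\begin{dfn}
Let $\ii$ be a reduced word for $w_0$, and let $\mathcal{C}$ be the set of final segments of words in its commutation class. K-crystal operators give a \defn{weak K-crystal} for $\ii$ if
\begin{enumerate}[(W.1)]
\item for each $i$, the set $\SV^n(\lambda)$ is a disjoint union of $i$-K-strings, and $f_i^K$ vanishes away from their heads;
\item (K.1) holds, and (K.2) and (K.3) hold for the words in $\mathcal{C}$;
\item the K-Demazure crystal of each word in $\mathcal{C}$ has the string property.
\end{enumerate}
\end{dfn}

\section{Weak K-crystal structure on set-valued tableaux}
\label{sec:weak}

\subsection{The operators}

Fix $i$ and $T \in \SV^n(\lambda)$. For $0 \leq j \leq \lambda_1$, let $h_j$ be the number of $+$ signs minus the number of $-$ signs in the columns strictly to the right of column $j$. Then $e_i T = 0$ if and only if $h_j \geq 0$ for all $j$, and in this case $\varphi_i(T) = h_0$. If moreover $h_0 > 0$, then the rightmost surviving $+$ is in the column $j$ that is minimal with $h_j = 0$.

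\begin{dfn}[{cf.~\cite[\S3]{PS22}}]
\label{dfn:operators}
If $e_i T \neq 0$, set $e_i^K T = f_i^K T = 0$. Suppose that $e_i T = 0$. Call a box in column $j$ \defn{exposed} if it contains both $i$ and $i+1$ and $h_j = 0$.
\begin{itemize}
\item If $T$ has an exposed box, then $f_i^K T = 0$, and $e_i^K T$ is formed by deleting $i+1$ from the rightmost exposed box.
\item If $T$ has no exposed box, then $e_i^K T = 0$, and $f_i^K T$ is formed by adding $i+1$ to the box of the rightmost surviving $+$. If no $+$ survives, then $f_i^K T = 0$.
\end{itemize}
\end{dfn}

\begin{lemma}
\label{lemma:strings}
These are K-crystal operators, and they satisfy~(W.1). The map $E_i$ sends each tableau to the head of its $i$-K-string.
\end{lemma}

\begin{proof}
Suppose that $e_i T = 0$, that $T$ has no exposed box, and that the rightmost surviving $+$ comes from the box $\bbb$ in column $j$. Then $h_j = 0$, and $h_k \geq 1$ for $k < j$.

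We first check that $f_i^K T$ is semistandard. The entries below $\bbb$ exceed $i+1$ because column $j$ has no $i+1$. Suppose that $i \in \bbb^{\rightarrow}$. Column $j+1$ does not have sign $+$, since $h_j = 0 \leq h_{j+1}$. Hence it contains $i+1$, and $h_{j+1} = 0$. As $\bbb^{\rightarrow}$ is not exposed, this $i+1$ lies in the box directly below $\bbb^{\rightarrow}$. The entries of the box directly below $\bbb$ are then greater than $i$ and at most $i+1$, a contradiction. So all entries to the right of $\bbb$ in its row are at least $i+1$, as required.

Adding $i+1$ to $\bbb$ lowers $h_k$ by one for $k < j$ and fixes the other $h_k$. Therefore $e_i f_i^K T = 0$, and $\bbb$ is the rightmost exposed box of $f_i^K T$. This gives $e_i^K f_i^K T = T$.

Conversely, suppose that $e_i T' = 0$ and that $T'$ has its rightmost exposed box $\bbb$ in column $j$. Deleting $i+1$ from $\bbb$ gives a semistandard tableau $T$, and it raises $h_k$ by one for $k < j$. So $e_i T = 0$, no box of $T$ is exposed, and $\bbb$ gives the rightmost surviving $+$ of $T$. Thus $f_i^K T = T'$.

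We have shown that the first element of each $i$-string either has no exposed box, or equals $f_i^K H$ for a unique $H$ with no exposed box. The remaining claims follow.
\end{proof}

\begin{ex}
For $i = 2$, we have
\[
\ytableausetup{boxsize=1.6em}
\ytableaushort{112,2{2,\!3}} \xrightarrow{\; f_2^K \;} \ytableaushort{11{2,\!3},2{2,\!3}}\,.
\]
On the left, the box containing $\{2,3\}$ is not exposed because $h_2 = 1$. On the right, both such boxes are exposed, and $e_2^K$ acts on the one in the first row.
\end{ex}

\subsection{Flagged tableaux}

A \defn{flag} is a sequence $\Phi = (\Phi_1 \leq \cdots \leq \Phi_n)$ of integers with $r \leq \Phi_r \leq n$. Let $\SV(\lambda; \Phi)$ consist of the tableaux whose entries in row $r$ are at most $\Phi_r$, for all $r$.

\begin{prop}
\label{prop:flag_strings}
The set $\SV(\lambda; \Phi)$ has the string property. If $i$ does not occur in $\Phi$, then $\SV(\lambda; \Phi)$ is a union of $i$-K-strings.
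\end{prop}

\begin{proof}
Let $S$ be an $i$-K-string with head $H$. If $\varphi_i(H) = 0$, then $S = \{H\}$ and there is nothing to prove. Otherwise, let $r$ be the row of the rightmost surviving $+$ of $H$. By semistandardness, the other surviving $+$ signs of $H$ come from rows weakly below row $r$.

When $f_i$ or $f_i^K$ acts, it changes only the row of the rightmost surviving $+$, and it replaces the largest entry $m$ of that row by $\max(m, i+1)$. Afterwards, the surviving $+$ signs are the previous ones with the rightmost removed, and they come from the same boxes. Consequently, each element of $S \setminus \{H\}$ has an entry greater than $i$ in row $r$. Moreover, it is obtained from $H$ by steps that never lower the largest entry of a row, and that raise it only to $i+1$ and only in rows weakly below $r$.

If $H \notin \SV(\lambda; \Phi)$, then $S$ is thus disjoint from $\SV(\lambda; \Phi)$. If $H \in \SV(\lambda; \Phi)$, then $\Phi_r \geq i$. The intersection is $\{H\}$ when $\Phi_r = i$, and it is $S$ when $\Phi_r > i$, since $\Phi$ is weakly increasing.
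\end{proof}

\begin{prop}
\label{prop:raise}
Suppose that $i < n$ occurs exactly once in $\Phi$, say as $\Phi_r$. Then $E_i^{-1}\bigl(\SV(\lambda; \Phi)\bigr) = \SV(\lambda; \Phi + \epsilon_r)$.
\end{prop}

\begin{proof}
The flag $\Phi + \epsilon_r$ does not contain $i$, so both sides are unions of $i$-K-strings. It suffices to show that each head $H \in \SV(\lambda; \Phi + \epsilon_r)$ lies in $\SV(\lambda; \Phi)$.

If it does not, then the last box $\bbb$ of row $r$ contains $i+1$. Let $j$ be the column of $\bbb$. All entries above row $r$ are less than $i$. Hence $h_j = 0$, and $\bbb$ is the only box of column $j$ that can contain $i$. If $i \in \bbb$, then $\bbb$ is exposed. If $i \notin \bbb$, then $h_{j-1} = -1$. Neither is possible for a head.
\end{proof}

For $w \in S_n$, let $\Phi(w)$ be the flag with $\Phi(w)_r = \max\{w(1), \dotsc, w(r)\}$. We call a word $(i_1, \dotsc, i_k)$ \defn{admissible} if, for each $j$, the number $i_j$ occurs exactly once in $\Phi(s_{i_{j+1}} \cdots s_{i_k})$. Final segments of admissible words are admissible. For a flag $\Phi$, put
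\[
\ii_\Phi = (\Phi_1 - 1, \dotsc, 2, 1, \;\; \Phi_2 - 1, \dotsc, 3, 2, \;\; \dotsc, \;\; \Phi_{n-1} - 1, \dotsc, n-1),
\]
where the $r$-th block is empty if $\Phi_r = r$. The product of $\ii_\Phi$ has Lehmer code $(\Phi_r - r)_{r=1}^n$, so these products are the $312$-avoiding permutations. In particular, $\ii_0 := \ii_{(n, \dotsc, n)}$ is a reduced word for $w_0$.

\begin{lemma}
\label{lemma:admissible}
If $i < n$ occurs exactly once in $\Phi(w)$, in position $r$, then $s_i w > w$ and $\Phi(s_i w) = \Phi(w) + \epsilon_r$. Admissible words are reduced, and every word in the commutation class of some $\ii_\Phi$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis says that $w(1), \dotsc, w(r-1) < w(r) = i < w(r+1)$. So $i$ precedes $i+1$ in $w$, and exchanging them changes only the $r$-th running maximum. This proves the first claim, and it shows that admissible words are reduced.

A step of this kind changes only the multiplicities of $i$ and $i+1$ in the flag. So admissibility is preserved when we exchange adjacent letters that differ by at least two. Finally, read $\ii_\Phi$ from right to left. When we reach the letter $m$ of the $r$-th block, the flag is $(1, \dotsc, r-1, m, \Phi_{r+1}, \dotsc, \Phi_n)$ with $r \leq m < \Phi_{r+1}$. Thus $m$ occurs exactly once.
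\end{proof}

\begin{thm}
\label{thm:weak}
Let $\lambda$ be any partition with at most $n$ parts, and give $\SV^n(\lambda)$ the operators of Definition~\ref{dfn:operators}. For every admissible word $\ii$ with product $w$, we have
\[
\SV^n_{\ii}(\lambda) = \SV\bigl(\lambda; \Phi(w)\bigr)
\qquad \text{and} \qquad
\ch \SV^n_{\ii}(\lambda) = L_{w\lambda},
\]
and this set has the string property. In particular, $\SV^n(\lambda)$ is a weak K-crystal for $\ii_0$.
\end{thm}

\begin{proof}
For the empty word, both sets are $\{u_\lambda\}$. The first equality follows by induction from Proposition~\ref{prop:raise} and Lemma~\ref{lemma:admissible}, and Proposition~\ref{prop:flag_strings} then gives the string property.

Let $X$ be a set with the string property, and let $S$ be an $i$-K-string whose head $H$ lies in $X$. Then $\ch(X \cap S)$ is either $\ch\{H\}$ or $\varpi_i \ch\{H\}$. Since $\varpi_i$ is idempotent, we have $\varpi_i \ch(X \cap S) = \ch S$ in both cases. Summing over $S$ gives $\ch E_i^{-1}(X) = \varpi_i \ch X$, and the second equality follows by induction.

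Only (K.1) remains. As $\SV^n_{\ii_0}(\lambda) = \SV^n(\lambda)$, a fixed composition of the maps $E_i$ sends every tableau to $u_\lambda$. So $\SV^n(\lambda)$ is connected, and a tableau killed by all $e_i$ and $e_i^K$ must equal $u_\lambda$.
\end{proof}

\begin{remark}
\label{rem:Kundu}
S.~Kundu~\cite{Kundu24} proved that $\SV(\lambda; \Phi)$ is a disjoint union of Demazure crystals inside $\SV^n(\lambda)$. Hence so is every K-Demazure crystal in Theorem~\ref{thm:weak}. The characters of these sets are the flagged Grothendieck polynomials of~\cite{KMY09}. That they are Lascoux polynomials is already known; see, \textit{e.g.}, the tableau rule of~\cite{Yu23}.
\end{remark}

\begin{ex}
Let $n = 3$ and $\lambda = (2,1,0)$. The word $\ii_0 = (2,1,2)$, read from right to left, produces the flags $(1,3,3)$, $(2,3,3)$, and $(3,3,3)$. The corresponding K-Demazure crystals have $3$, $11$, and $27$ elements.
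\end{ex}

\section{Shapes with a K-crystal}
\label{sec:classification}

We now show that the restriction on reduced words in Theorem~\ref{thm:weak} cannot be removed by any choice of K-crystal operators.

\begin{thm}
\label{thm:classification}
The $U_q(\fsl_n)$-crystal $\SV^n(\lambda)$ has a K-crystal structure if and only if $\lambda_1, \dotsc, \lambda_n$ take at most two distinct values.
\end{thm}

\begin{proof}
A column of height $n$ has only one filling. Deleting such columns is a crystal isomorphism up to a shift of weights, and it divides each $L_{w\lambda}$ by a power of $x_1 \cdots x_n$. So the ``if'' direction is the main theorem of~\cite{PS22}, which states that $\SV^n(\lambda)$ has a K-crystal structure when $\lambda$ is a rectangle.

Suppose that $\lambda$ takes at least three values and that (K.2) and (K.3) hold. Write $\SV_w$ for the K-Demazure crystal of $w$.

\emph{Reduction to rank two.}
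Choose $r \leq i$ with
\[
\lambda_r > \lambda_{r+1} = \cdots = \lambda_{i+1} > \lambda_{i+2},
\]
and call these three values $a > b > c$. Put $z = s_{i-1} \cdots s_r$, which is the identity if $r = i$. Then $z\lambda$ has $a, b, c$ in positions $i, i+1, i+2$. Let $\Sigma$ be the set of tableaux whose weights agree with $z\lambda$ outside these positions. The operators with index $i$ or $i+1$ preserve both $\Sigma$ and its complement.

For $v \in \langle s_i, s_{i+1} \rangle$, we have $\ell(vz) = \ell(v) + \ell(z)$. Put $X_v = \SV_{vz} \cap \Sigma$. We have
\[
L_{z\lambda} = \xx^{\lambda - (a-b)\epsilon_r} \, \varpi_{i-1} \cdots \varpi_r \, x_r^{a-b}.
\]
The second factor enumerates the one-row set-valued tableaux with $a-b$ boxes and entries in $\{r, \dotsc, i\}$. It becomes $x_i^{a-b}$ when $x_r = \cdots = x_{i-1} = 0$. Hence $\SV_z \cap \Sigma$ consists of one element $u$, of weight $z\lambda$, and $\ch X_v = \varpi_v \xx^{z\lambda}$.

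From now on, we rename the indices $i, i+1, i+2$ as $1, 2, 3$ and record only these three coordinates of a weight. So $u$ has weight $\gamma = (a,b,c)$. Note that $e_j^K$ kills every tableau of excess $0$. Therefore:
\begin{equation}
\label{eq:dichotomy}
\text{if $T$ has excess $1$ and $e_j T = 0$, then } E_j T =
\begin{cases} e_j^K T & \text{if } e_j^K T \neq 0, \\ T & \text{otherwise.} \end{cases}
\end{equation}

For $j = 1, 2$, the set $X_{s_j} = E_j^{-1}(u)$ has an element of weight $\gamma$, and this element can only be $u$. Thus $E_j u = u$. Put $Y = X_{s_1 s_2 s_1}$. By~(K.2),
\begin{equation}
\label{eq:Y}
Y = E_1^{-1}(X_{s_2 s_1}) = E_2^{-1}(X_{s_1 s_2}).
\end{equation}
So $Y$ is a union of $1$-strings and a union of $2$-strings, and hence it is a $U_q(\fsl_3)$-crystal. Every $X_v$ lies in $Y$, because $E_1 u = E_2 u = u$ and some reduced word of $s_1 s_2 s_1$ begins with a reduced word of $v$. By~\cite[Thm.~2.2]{Lenart00}, or by Theorem~\ref{thm:pipe} below,
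\[
\ch Y = \pi_1 \pi_2 \pi_1 (y_2 y_3^2 \xx^\gamma) = s_\gamma + \beta (s_{\gamma + \epsilon_2} + 2 s_{\gamma + \epsilon_3}) + O(\beta^2).
\]
So the part of $Y$ of excess $0$ is a copy of $B(\gamma)$ generated by $u$. The part of excess $1$ has three highest weight elements: $p$ of weight $\gamma + \epsilon_2$, and $q_1, q_2$ of weight $\gamma + \epsilon_3$.

\emph{Step 1: We may assume that $e_1^K q_2 = f_2 u$.}
The elements of $Y$ of weight $\gamma + \epsilon_3$ are $q_1$, $q_2$, and $f_2 p$, and $e_1$ kills all three. The set $X_{s_2}$ is a union of $2$-strings with character $\varpi_2 \xx^\gamma$. So it contains exactly one of these three elements, and $e_2$ kills that element. Say that it is $q_1$; then $e_2^K q_1 = u$.

The only element of $Y$ of weight $\gamma$ is $u$, and $e_2^K$ is injective where it is nonzero. So \eqref{eq:dichotomy} and~\eqref{eq:Y} give $q_2 = E_2 q_2 \in X_{s_1 s_2}$. This means that $E_1 q_2 \in X_{s_2}$. As $q_2 \notin X_{s_2}$, the tableau $e_1^K q_2$ is the unique element $f_2 u$ of $X_{s_2}$ of weight $\gamma - \alpha_2$.

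\emph{Step 2: We have $e_2^K f_1 f_2 p = f_1 u$.}
The tableau $t = f_1 f_2 p$ is nonzero since $a > b$, and it has weight $\gamma + \epsilon_3 - \alpha_1$. By~\eqref{eq:dichotomy}, the tableau $E_1 t = E_1 f_2 p$ is either $f_2 p$, or a tableau $e_1^K f_2 p$ of weight $\gamma - \alpha_2$. The latter is not $f_2 u$, by Step~1 and injectivity. So in both cases $E_1 t \notin X_{s_2}$, that is, $t \notin X_{s_1 s_2}$.

However, $E_2 t \in X_{s_1 s_2}$ by~\eqref{eq:Y}, and $e_2 t = 0$ by~\eqref{eq:rank_two}. Hence $e_2^K t$ is an element of $Y$ of weight $\gamma - \alpha_1$, and the only such element is $f_1 u$.

\emph{Step 3: The contradiction.}
Let $k \in \{1,2\}$. The tableau $f_1 q_k$ is nonzero, is killed by $e_2$, and has the same weight as $t$. If $e_2^K f_1 q_k$ were nonzero, it would be an element of $Y$ of weight $\gamma - \alpha_1$, contrary to Step~2 and injectivity. So $E_2 f_1 q_k = f_1 q_k$. This tableau is not in $X_{s_1}$, because the third coordinate of its weight is $c+1$ and not $c$.

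Now $t_k = f_2 f_1 q_k$ is nonzero since $b > c$, and $E_2 t_k = f_1 q_k$. Thus $t_k \notin X_{s_2 s_1}$. On the other hand, $E_1 t_k \in X_{s_2 s_1}$ by~\eqref{eq:Y}, and $e_1 t_k = 0$ by~\eqref{eq:rank_two}. Therefore $e_1^K t_1$ and $e_1^K t_2$ are distinct elements of $X_{s_2 s_1}$, both of weight $\gamma - \alpha_1 - 2\alpha_2$. But the elements of $X_{s_2 s_1}$ of excess $0$ have the form $f_2^j f_1^m u$, so no two of them have the same weight.
\end{proof}

\begin{remark}
Every $U_q(\fsl_n)$-crystal with character $\G_\lambda$ is isomorphic to $\SV^n(\lambda)$, so the conclusion does not change if we choose a different $U_q(\fsl_n)$-crystal structure. We also did not use the hypothesis (H.2) of~\cite[Prop.~7.11]{MPS21}. The additional arrow suggested after that proposition ends at a tableau not killed by $e_2$, so it has no effect on the sets $\SV^n_{\ii}(\lambda)$.
\end{remark}

\section{Pipe dreams and unions of Demazure crystals}
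\label{sec:pipe}

Theorem~\ref{thm:classification} concerns all permutations at once. It leaves open whether each individual $L_{w\lambda}$ is the character of a union of Demazure crystals, as it is for $312$-avoiding $w$ by Remark~\ref{rem:Kundu}. A small example shows that we must at least allow the Demazure crystals to overlap.

\begin{ex}
The coefficient of $\beta$ in $L_{1021} = \varpi_2 \varpi_1 \varpi_3 \xx^{2110}$ is
\begin{gather*}
\xx^{2210} + \xx^{2120} + \xx^{1220} + \xx^{2201} + \xx^{2021} + 3\xx^{2111} + 2\xx^{1211} + 2\xx^{1121} \\
= 2\kappa_{1121} + \kappa_{1220} + \kappa_{2021} - \kappa_{2120}.
\end{gather*}
So $L_{1021}$ is not a nonnegative sum of key polynomials. Nevertheless, the last three terms give the character of $B_{s_1 s_2}(\mu) \cup B_{s_2 s_3}(\mu)$ for $\mu = (2,2,1,0)$.
\end{ex}

\subsection{A pipe dream formula}

A \defn{pipe dream} is a subset $P$ of the staircase $\{(r,c) \in \ZZ_{>0}^2 \mid r + c \leq n\}$. The cell $(r,c)$ lies in row $r$ and has \defn{label} $r + c - 1$. We read the rows from top to bottom and define two permutations.
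\begin{itemize}
\item Let $\delta(P)$ be the Demazure product of the labels of the cells in $P$, with each row read from right to left.
\item Let $\cd(P)$ be the Demazure product of the column indices $c$ of the staircase cells not in $P$, with each row read from left to right.
\end{itemize}
Put $\yy^{\check{P}} = \prod_{(r,c) \notin P} y_{n+1-r}$, where the product is again over the staircase. In operator identities, a polynomial acts by multiplication.

Let $\ovp_i = \varpi_i - 1$. Direct computation gives
\begin{equation}
\label{eq:relations}
y_i \pi_i = \pi_i y_{i+1} + \beta x_i,
\qquad
\pi_i \, \beta x_{i+1} = \pi_i \ovp_i,
\qquad
\varpi_i \ovp_i = 0.
\end{equation}
For a set $A$ of indices, let $\pi_A$ be the product of the $\pi_a$ for $a \in A$ in increasing order. We write $[p,q] = \{p, \dotsc, q\}$.

\begin{lemma}
\label{lemma:one_row}
For $1 \leq p < n$, we have
\[
\varpi_p \varpi_{p+1} \cdots \varpi_{n-1} = \sum_A \pi_A \, y_n^{|A|} \, \ovp_{c_1 - 1} \cdots \ovp_{c_k - 1},
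\]
where $A$ runs over the subsets of $[p, n-1]$ that contain $p$, and $c_1 < \cdots < c_k$ are the elements of $[p,n-1] \setminus A$.
\end{lemma}

\begin{proof}
We use downward induction on $p$. The case $p = n-1$ is the definition of $\varpi_{n-1}$. Multiply the summand for $A$ on the left by $\varpi_{p-1} = \pi_{p-1} y_p$, and let $q$ be maximal with $[p,q] \subseteq A$. By~\eqref{eq:relations},
\[
\pi_{p-1} y_p \pi_p \cdots \pi_q = \pi_{p-1} \cdots \pi_q \, y_{q+1} + \sum_{j=p}^q \pi_{p-1} \cdots \pi_{j-1} \, \ovp_{j-1} \, \pi_{j+1} \cdots \pi_q.
\]
The operator $\ovp_{j-1}$ commutes with $y_n$ and with $\pi_a$ for $a > j$. So the $j$-th term of the sum produces the summand for $(A \setminus \{j\}) \cup \{p-1\}$. Each proper subset of $[p-1,n-1]$ containing $p-1$ arises exactly once in this way, with $j$ equal to its least missing element.

Now consider the first term. If $q = n-1$, it produces the summand for $[p-1,n-1]$. If $q < n-1$, then $c_1 = q+1$, and we can move $\ovp_q$ to the left until it meets $\pi_q y_{q+1} = \varpi_q$. This term then vanishes by~\eqref{eq:relations}.
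\end{proof}

\begin{thm}
\label{thm:pipe}
For every $w \in S_n$, we have
\[
\varpi_w = \sum_{\delta(P) = w w_0} (-1)^{|P| - \ell(w w_0)} \, \pi_{\cd(P)} \, \yy^{\check{P}}.
\]
\end{thm}

\begin{proof}
Let $t_1, \dotsc, t_{n-1}$ generate an auxiliary $0$-Hecke algebra that commutes with our operators. Thus the $t_i$ satisfy the braid relations and $t_i^2 = -t_i$, and the algebra has a basis $\{t_w \mid w \in S_n\}$. Put
\[
\mathcal{G}_n = \sum_{w \in S_n} \varpi_w \, t_{w w_0}.
\]
For $1 \leq c < n$, we have
\begin{equation}
\label{eq:exchange}
\ovp_c \, \mathcal{G}_n = \sum_{s_c w > w} (\varpi_{s_c w} - \varpi_w) \, t_{w w_0} = t_c \, \mathcal{G}_n.
\end{equation}

Let a superscript $+$ denote the shift $s_j \mapsto s_{j+1}$, $t_j \mapsto t_{j+1}$, which does not affect the operators on polynomials. Each $w \in S_n$ is uniquely $s_p \cdots s_{n-1} w'$ with $1 \leq p \leq n$ and $w' \in S_{n-1}$. If $w_0'$ is the longest element of $S_{n-1}$, then $w w_0 = s_{p-1} \cdots s_1 (w' w_0')^+$. Lengths add in both factorizations, so
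\[
\mathcal{G}_n = \sum_{p=1}^n \varpi_p \cdots \varpi_{n-1} \; t_{p-1} \cdots t_1 \; \mathcal{G}_{n-1}^+.
\]
Now apply Lemma~\ref{lemma:one_row} to the terms with $p < n$. Equation~\eqref{eq:exchange} for $n-1$ gives
\[
\ovp_{c_1 - 1} \cdots \ovp_{c_k - 1} \, \mathcal{G}_{n-1}^+ = t_{c_k} \cdots t_{c_1} \, \mathcal{G}_{n-1}^+,
\]
and these $t_{c_j}$ commute with $t_{p-1} \cdots t_1$ because $c_j > p$. We obtain
\[
\mathcal{G}_n = \sum_{A \subseteq [1,n-1]} \pi_A \, y_n^{|A|} \; t_{[1,n-1] \setminus A} \; \mathcal{G}_{n-1}^+,
\]
where $t_C$ is the product of the $t_c$ for $c \in C$ in decreasing order. The term $A = \emptyset$ comes from $p = n$.

Iterate this recursion, and regard the set chosen at the $r$-th step as the complement of $P$ in row $r$. The factor $y_{n+1-r}$ commutes with all operators from later steps. The product of the $t$'s is $(-1)^{|P| - \ell(\delta(P))} t_{\delta(P)}$. Comparing coefficients of $t_{w w_0}$ proves the theorem.
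\end{proof}

\begin{ex}
For $n = 3$ and $w = s_1 s_2$, we have $w w_0 = s_2$. The pipe dreams $\{(2,1)\}$, $\{(1,2)\}$, and $\{(1,2),(2,1)\}$ give
\[
\varpi_1 \varpi_2 = \pi_1 \pi_2 \, y_3^2 + \pi_1 \, y_2 y_3 - \pi_1 \, y_3.
\]
\end{ex}

For $v, w \in S_n$, define
\[
C_{w,v} = \sum_{\substack{\delta(P) = w w_0 \\ \cd(P) \geq v}} (-1)^{|P| - \ell(w w_0)} \, \yy^{\check{P}}.
\]

\begin{cor}
\label{cor:atoms}
Suppose that $\lambda_j - \lambda_{j+1} \geq n$ for all $j < n$, and let $d \in \ZZ^n$ satisfy $0 \leq d_j < j$ for all $j$. Then the coefficient of $\atom_{v(\lambda + d)}$ in $L_{w\lambda}$ is the coefficient of $\xx^d$ in $C_{w,v}$.
\end{cor}

\begin{proof}
Every monomial $\xx^{d'}$ of $\yy^{\check{P}}$ has $0 \leq d'_j < j$, so $\mu = \lambda + d'$ is a partition with distinct parts. Apply Theorem~\ref{thm:pipe} to $\xx^\lambda$, and use $\pi_{\cd(P)} \xx^\mu = \sum_{v \leq \cd(P)} \atom_{v\mu}$.
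\end{proof}

\subsection{The obstruction}

For $v \in S_n$, put
\[
N_v(p,q) = \#\{ j > n - p \mid v(j) > q \}.
\]
If $v(1) < \cdots < v(n-k)$, then the tableau criterion~\cite[Thm.~2.6.3]{BB05} says that
\begin{equation}
\label{eq:bruhat}
v \leq v' \iff N_{v'}(p,q) \leq N_v(p,q) \text{ for all } p \leq k \text{ and all } q.
\end{equation}
A \defn{chain} in a pipe dream $P$ is a sequence of its cells along which both the row and the label strictly increase. The next lemma is a form of the antidiagonal description of pipe dreams in~\cite{KM05}; we include a proof in our conventions.

\begin{lemma}
\label{lemma:chains}
For $p \leq q < n$, the number $N_{\cd(P)}(p,q)$ is the largest length of a chain in $P$ with rows at most $p$ and labels at least $q$.
\end{lemma}

\begin{proof}
Fix $p$. For $r \leq p+1$, let $\sigma_r \in S_{n+1-r}$ be the Demazure product of the part of the word for $\cd(P)$ that comes from rows $r, r+1, \dotsc$. Let $M_r(c)$ count the $j$ with $n - p < j \leq n+1-r$ and $\sigma_r(j) > c$. Then $M_{p+1} = 0$ and $M_1(q) = N_{\cd(P)}(p,q)$.

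Let $r \leq p$. To pass from $\sigma_{r+1}$ to $\sigma_r$, first adjoin the fixed point $n+1-r$. This gives the counting function $M(c) = M_{r+1}(c) + 1$ for $c \leq n-r$, with $M(n+1-r) = 0$. Then multiply on the left by $s_c$, in the Demazure product, for the cells $(r,c) \notin P$ in decreasing order of $c$. Such a multiplication changes only $M(c)$, and its new value is $\max\bigl(M(c+1), M(c-1) - 1\bigr)$. Writing $m(r,l) = M_r(l - r + 1)$, we obtain for $p \leq l < n$ that
\[
m(r,l) =
\begin{cases}
m(r+1, l+1) + 1 & \text{if $P$ has a cell in row $r$ with label $l$,} \\
\max\bigl( m(r,l+1), m(r+1,l) \bigr) & \text{otherwise,}
\end{cases}
\]
with $m(p+1,l) = m(r,n) = 0$. The largest length of a chain with rows in $[r,p]$ and labels at least $l$ satisfies the same recursion and boundary conditions.
\end{proof}

\begin{thm}
\label{thm:no_union}
Let $n = 11$, $w = s_4 s_6 s_8 s_{10} w_0$, and $\lambda = (110, 99, \dotsc, 11, 0)$. Then $L_{w\lambda}$ is not the character of a union of Demazure crystals in any $U_q(\fsl_n)$-crystal.
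\end{thm}

\begin{proof}
The reflections $s_4, s_6, s_8, s_{10}$ commute. So $\delta(P) = w w_0$ if and only if the set of labels of $P$ is exactly $\{4,6,8,10\}$. We consider only such $P$. In one-line notation, put
\[
v = [1,2,3,4,6,7,10,5,9,8,11],
\qquad
v' = [1,2,3,5,6,7,10,4,9,8,11].
\]
Then $v < s_4 v = v'$, and~\eqref{eq:bruhat} applies to both permutations with $k = 4$.

For $p \leq 4$ and $q \leq 3$, we have $N_v(p,q) = N_{v'}(p,q) = p$, which imposes no condition. For $4 \leq q \leq 10$, the values of $N_v(p,q)$ are shown below. The last line gives the number $g(q)$ of elements of $\{4,6,8,10\}$ that are at least $q$.
\[
\begin{array}{c|ccccccc}
q & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
p = 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 \\
p = 2 & 2 & 2 & 2 & 2 & \mathbf{1} & 1 & 1 \\
p = 3 & 3 & 3 & 3 & 3 & 2 & 1 & 1 \\
p = 4 & 4 & 3 & 3 & 3 & 2 & 1 & 1 \\ \hline
g(q) & 4 & 3 & 3 & 2 & 2 & 1 & 1
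\end{array}
\]
The table for $v'$ differs only in that $N_{v'}(4,4) = 3$. By Lemma~\ref{lemma:chains}, we always have $N_{\cd(P)}(p,q) \leq \min(p, g(q))$ in this range. So the only nontrivial conditions are at $(p,q) = (2,8)$ and, for $v'$, at $(p,q) = (4,4)$. Put
\[
I = \{(1,8), (2,9)\},
\qquad
J = \{(1,4), (2,5), (3,6), (4,7)\}.
\]
Lemma~\ref{lemma:chains} now shows that $\cd(P) \geq v$ if and only if $I \not\subseteq P$. It also shows that $\cd(P) \geq v'$ if and only if $I \not\subseteq P$ and $J \not\subseteq P$.

Hence $C_{w,v} - C_{w,v'}$ is the sum over those $P$ with $J \subseteq P$ and $I \not\subseteq P$. The four cells of $J$ already use all four labels, so this sum factors over the remaining cells. The two cells of $I$ together contribute
\[
y_{10} y_{11} - y_{10} - y_{11} = \beta^2 x_{10} x_{11} - 1.
\]
There are $22$ other cells with labels in $\{4,6,8,10\}$, and such a cell in row $r$ contributes $y_{12-r} - 1 = \beta x_{12-r}$. A cell in row $r$ with any other label contributes $y_{12-r}$. Therefore
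\[
C_{w,v} - C_{w,v'} = \beta^{22} \xx^d \, (\beta^2 x_{10} x_{11} - 1) \prod_{r + c - 1 \notin \{4,6,8,10\}} y_{12-r},
\]
where $d = (0,1,1,2,2,3,3,3,3,2,2)$ and the product is over cells of the staircase.

The coefficient of $\xx^d$ here is $-\beta^{22}$. Put $\mu = \lambda + d$ and set $\beta = 1$. By Corollary~\ref{cor:atoms},
\[
[\atom_{v'\mu}] L_{w\lambda} = [\atom_{v\mu}] L_{w\lambda} + 1.
\]
Since $v < v'$, this violates~\eqref{eq:monotone}.
\end{proof}

Every reduced word of $w$ is a final segment of a reduced word of $w_0$. So we obtain the following limit on any extension of Theorem~\ref{thm:weak}.

\begin{cor}
For $n$ and $\lambda$ as in Theorem~\ref{thm:no_union}, there is a reduced word of $w_0$ for which $\SV^n(\lambda)$ has no weak K-crystal structure whose K-Demazure crystals are unions of Demazure crystals. \qed
\end{cor}

A subset with the string property need not be a union of Demazure crystals, so our results leave the following question.

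\begin{prob}
\label{prob:classes}
Determine the commutation classes of reduced words of $w_0$ for which $\SV^n(\lambda)$ has a weak K-crystal structure for all $\lambda$.
\end{prob}

The proof of Theorem~\ref{thm:no_union} compares two atom coefficients, and it does not produce a negative one.

\begin{prob}
Decide whether every Lascoux polynomial is a nonnegative combination of Demazure atoms.
\end{prob}

\end{document}
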